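# Exact Generalized Relaxation of a Mean-Field Spin Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin relaxation in an infinite-range Ising spin glass with distributed moments and relaxation rates is shown, by a rigorous cavity argument, to have the limiting power laws of Weron's generalized exponential. At the glass temperature the interactions halve the exponent of the long-time tail, and the Tsallis parameter changes from its bare value $q_0$ to exactly $3-2/q_0$. A bare spectrum with a single fractal exponent has $q_0=3/2$. It therefore gives $q=5/3$, the value measured in CuMn and AuFe, whatever that exponent or the distribution of moments. The universal function governing the approach to the transition is obtained in closed form.

---

The relaxation of a glass is seldom exponential. Well above the glass temperature, $T_g$, it is usually represented by the Kohlrausch function [1], but close to $T_g$ both simulations [2] and neutron spin echo measurements [3] on spin glasses reveal power laws. Such behaviour can come from a distribution of independent relaxation channels or from interactions between them [4], and the two contributions are hard to separate.

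A function intended to contain both was derived by Weron [5],

$$\varphi_W(t)=\left[1+k(t/\tau)^\beta\right]^{-1/k}. \tag{1}$$

It departs from unity as $t^\beta$ and decays as $t^{-\beta/k}$. Brouers and Sotolongo-Costa [6] connected $k$ with the Tsallis parameter through $k=(q-1)/(2-q)$. Pickup *et al.* [7] fitted eq. (1) to spectra of CuMn and AuFe, and found that $q$ follows a common curve in $T/T_g$, passing $3/2$ near $1.2T_g$ and reaching about $5/3$ at $T_g$. They associated the latter value with a moment threshold of Tsallis statistics. To our knowledge these findings have not been derived from a Hamiltonian.

Microscopic theory has concentrated on spins with equal attempt rates, for which mean-field theory predicts a $t^{-1/2}$ decay at $T_g$ [8, 9]. The most complete treatment, Szamel's dynamical cavity theory [10], obtains this exponent from a square-root singularity, assuming a power law and estimating the nonlinear corrections. A similar square root is familiar in metallic quantum spin glasses [11]. Rigorous work has established a spectral gap above $T_g$ and a scaling limit on the finite-size time scale at $T_g$ [12]. With equal rates, however, the initial decay is linear and no fractal exponent $\beta<1$ arises. We have therefore studied a spin glass containing both distributed dynamics and interactions, and have determined its long-time relaxation for all $T\ge T_g$ without a closure approximation or a scaling hypothesis.

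The model consists of $N$ cluster moments $m_i\sigma_i$, with $\sigma_i=\pm1$ and Gibbs weight proportional to $\exp(\sum_{i<j}K_{ij}\sigma_i\sigma_j)$. The couplings and heat-bath flip rates are

$$K_{ij}=\frac{\theta m_im_jg_{ij}}{\sqrt N},\qquad w_i=\frac{r_i}{2}(1-\sigma_i\tanh H_i), \tag{2}$$

where $\theta=1/T$, $H_i=\sum_{j\ne i}K_{ij}\sigma_j$, and the $g_{ij}=g_{ji}$ are independent standard Gaussians. The pairs $(m_i,r_i)$ are independent copies of a pair $(m,r)$, whose averages are denoted by a bar. The moment $m$ lies in a compact subset of $(0,\infty)$, has $\overline{m^2}=1$, and may be correlated with $r$. For the slow clusters we assume that

$$\rho^{-y}\,\mathrm{Prob}(m\in\cdot\,,\ r\le\rho)\to\nu\qquad(\rho\to0) \tag{3}$$

weakly, with $0<y<1$ and $\nu$ a finite nonzero measure. Without interactions the relaxation then decays as $t^{-y}$. The rates are truncated at an arbitrary $r_{\max}\ge1$.

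The normalized autocorrelation is $\varphi_N(t)=\langle R(t)\rangle$, where $R(t)=\sum_im_i^2\sigma_i(0)\sigma_i(t)/\sum_im_i^2$ and the brackets average over the equilibrium dynamics and the couplings. Let $\varphi$ be any limit point as $N\to\infty$, with $r_{\max}$ either fixed or subsequently sent to infinity. By detailed balance $\varphi$ is completely monotone. We write $\Phi(s)=s\int_0^\infty e^{-st}\varphi(t)\,dt$, and define

$$T_g=\big(\overline{m^4}\big)^{1/2},\qquad \epsilon=1-T_g^2/T^2,\qquad \kappa=\theta^4\,\overline{m^6},$$

$$a=\theta m,\qquad c=\langle\mathrm{sech}^2(a^2+az)\rangle,\qquad \tau^y=\frac{\pi y}{\sin\pi y}\int m^2c^{-y}\,d\nu,$$

with $z$ a standard Gaussian. Here $T_g$ is the usual mean-field transition temperature.

Our main result is that

$$\epsilon\,\Phi(s)+\kappa\,\Phi(s)^2=(\tau s)^y\,[1+o(1)]\qquad(s\to0), \tag{4}$$

uniformly in $T\ge T_g$, in $r_{\max}$ and in the choice of limit point. In addition, for all $s>0$,

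$$c_{\min}\,\overline{m^2r/(s+r)}\ \le\ 1-\Phi(s)\ \le\ \overline{m^2r/(s+r)}, \tag{5}$$

where $c_{\min}>0$ is the least value of $c$ for $T\ge T_g$. We describe the consequences before giving the proof.

By Karamata's Tauberian theorem for monotone functions [13], eq. (4) implies, as $t\to\infty$,

$$\varphi(t)\sim\frac{(\tau/t)^{y}}{\epsilon\,\Gamma(1-y)}\quad(T>T_g),\qquad \varphi(t)\sim\frac{(\tau/t)^{y/2}}{\sqrt\kappa\,\Gamma(1-y/2)}\quad(T=T_g). \tag{6}$$

Suppose also that $\mathrm{Prob}(r>\rho)\asymp\rho^{-\beta}$ at large $\rho$, with $0<\beta<1$, and that the cutoff is removed. (The symbol $\asymp$ means equality within constant factors.) Since $1-\varphi$ is increasing and concave, $1-\varphi(t)\asymp1-\Phi(1/t)$, and eq. (5) gives $1-\varphi\asymp t^\beta$ at short times. Thus $\varphi\asymp\varphi_W$ and $1-\varphi\asymp1-\varphi_W$ at all times, with $k=k_0\equiv\beta/y$ above $T_g$ and $k=2k_0$ at $T_g$. In terms of the Tsallis parameter,

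$$q(T_g)=3-\frac{2}{q_0}. \tag{7}$$

A bare spectrum with the same exponent at both ends, such as the Cole–Cole spectrum, has $k_0=1$ and $q_0=3/2$. It gives $q(T_g)=5/3$ for every $\beta$ and every allowed distribution of moments. The two values singled out in ref. [7] are therefore linked by an exact law.

Equation (4) also determines the crossover. Put $t_*=\tau(4\kappa/\epsilon^2)^{1/y}$, which diverges as $(T-T_g)^{-2/y}$. As $T\downarrow T_g$ at fixed $st_*$, the quantity $(2\kappa/\epsilon)\Phi$ tends to $\sqrt{1+(st_*)^y}-1$. The continuity theorem for Laplace transforms, monotonicity and termwise inversion give

$$\frac{2\kappa}{\epsilon}\,\varphi(\xi t_*)\ \to\ -1+\sum_{n=0}^\infty\binom{1/2}{n}\frac{\xi^{\,y(n-1/2)}}{\Gamma\big(1+y(n-1/2)\big)}. \tag{8}$$

Since $\Phi$ is concave, its rescaled derivative converges as well. The value of $k$ seen at frequency $s$, defined as $\beta/(d\ln\Phi/d\ln s)$, therefore tends to $2k_0/(1+\zeta)$. For $k_0=1$ this reads

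$$q=\frac{5+\zeta}{3+\zeta},\qquad \zeta=\left[1+\frac{\kappa(\tau s)^y}{(T/T_g-1)^2}\right]^{-1/2}. \tag{9}$$

Microscopic details enter this curve only through one scale for the reduced temperature.

The proof rests on the variational formula for a reversible resolvent. Let $\partial_jF$ be half the difference between the values of $F$ at $\sigma_j=+1$ and $\sigma_j=-1$, and put $\mu_j=\tanh H_j$. The generator is $L=\sum_jr_j(\mu_j-\sigma_j)\partial_j$, and

$$\|u\|_s^2\equiv s\int_0^\infty e^{-st}\langle u(0)u(t)\rangle\,dt=\sup_F\left[2\langle uF\rangle-\langle F^2\rangle-\mathcal E(F)/s\right]. \tag{10}$$

Here $\mathcal E(F)=\sum_jr_j\langle\mathrm{sech}^2H_j\,(\partial_jF)^2\rangle$, and $F$ may depend on the couplings. Trying $F\propto\sigma_i$ for a lower bound, and keeping only the term $j=i$ of $\mathcal E$ for an upper bound, gives

$$\frac{s}{s+r_i}\le\|\sigma_i\|_s^2\le1-\langle\mathrm{sech}^2H_i\rangle\frac{r_i}{s+r_i}. \tag{11}$$

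We shall use the planted ensemble [14], in which $\sigma$ is uniform and $g_{ij}=\theta m_im_j\sigma_i\sigma_j/\sqrt N+W_{ij}$, with independent standard Gaussians $W_{ij}$. Given the couplings, $\sigma$ has the Gibbs law. The couplings themselves are reweighted by $Z/\mathbb EZ$, where $Z$ is the partition function and $\mathbb E$ the original Gaussian average.

We treat the $(m_i,r_i)$ as deterministic, within the stated bounds. A sequence of systems is called admissible if its inverse temperatures tend to $\theta$ and its empirical law of $(m_i,r_i)$ tends to that of $(m,\min(r,r_{\max}))$. Almost every random sequence is admissible, and deleting one site from each system preserves admissibility. Until the site average is taken, $o(1)$ refers to $N\to\infty$ at fixed $s$, $t$ and $r_{\max}$.

We first show that $R(t)$ is self-averaging. Suppose that the operator norm satisfies $\|K\|\le\Lambda$, which for large $\Lambda$ fails with probability exponentially small in $N$. Put $e_i=1-\sigma_i\mu_i$. The rule $\partial_j(FF')=F\partial_jF'+F'\partial_jF-2\sigma_j\partial_jF\,\partial_jF'$ gives

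$$\begin{aligned}L|\nabla F|^2-2\nabla F\cdot\nabla LF={}&2\sum_{i,j}r_ie_i(\partial_i\partial_jF)^2+2\sum_jr_j(\partial_jF)^2\\&-2\sum_{i,j}r_i(\partial_j\mu_i)\,\partial_jF\,(\partial_iF-2\sigma_j\partial_i\partial_jF).\end{aligned} \tag{12}$$

Let $A$ denote constants depending on $\Lambda$ and $r_{\max}$. By the mean value theorem and $\mathrm{sech}^2H_i\le2e_i$,

$$\partial_j\mu_i=K_{ij}\,\mathrm{sech}^2H_i+O(K_{ij}^2),\qquad(\partial_j\mu_i)^2\le AK_{ij}^2e_i.$$

Row and column sums of $K_{ij}^2$ are at most $\Lambda^2$, so the matrix $\partial_j\mu_i$ has bounded norm. By the Cauchy–Schwarz inequality, the first sum in eq. (12) absorbs the second derivatives in the last, at a cost $A|\nabla F|^2$. The right side is therefore at least $-A|\nabla F|^2$. With $P_t=e^{tL}$, differentiation of $P_{t'}|\nabla P_{t-t'}F|^2$ in $t'$ yields the Bakry–Émery bound [15]

$$|\nabla P_tF|^2\le e^{At}P_t|\nabla F|^2. \tag{13}$$

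Given $\sigma(0)$ and the couplings, $R(t)$ is a linear function $F$ of $\sigma(t)$ with $|\nabla F|^2=O(1/N)$. Its conditional variance, $2\int_0^tP_{t'}\sum_ir_ie_i(\partial_iP_{t-t'}F)^2\,dt'$, is thus $O(1/N)$. By Duhamel's formula, its conditional mean $\hat R(t)$ changes by at most $r_{\max}te^{At}\sqrt N\,|\nabla F|\,\|K-K'\|$ when $K$ is replaced by $K'$. By gauge symmetry we may take all $\sigma_i(0)=1$. Then $\hat R(t)$ is a function of $W$ with Lipschitz constant $O(N^{-1/2})$ on the set $\|K\|\le\Lambda$. Gaussian concentration, applied to a Lipschitz extension, shows that any fixed deviation of $\hat R(t)$ from its mean has exponentially small probability.

This also justifies the planting. For $T>T_g$ the ratio

$$\mathbb EZ^2/(\mathbb EZ)^2\le\Big(1-\theta^2\sum_im_i^4/N\Big)^{-1/2}$$

stays bounded. The Paley–Zygmund inequality and Gaussian concentration of $\ln Z$ then give $N^{-1}\ln(Z/\mathbb EZ)\to0$ in probability [16]. Equicontinuity of $N^{-1}\mathbb E\ln Z$ in $\theta$ extends this to $T_g$. An event of exponentially small planted probability consequently has vanishing probability in the original ensemble. Hence $\varphi_N$ agrees in the two ensembles up to $o(1)$, and we use the planted one from now on.

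Now single out a site, labelled $0$, with parameters $(m,r)$. Write

$$g_j=g_{0j},\qquad h=N^{-1/2}\sum_{j\ne0}g_jm_j\sigma_j,\qquad \delta_j=am_jg_j/\sqrt N,$$

so that $H_0=ah$. For $j\ne0$, let $H_j$, $w_j$ and $P_t$ refer to the cavity system, from which site $0$ is absent. Take as reference law a uniform $\sigma_0$, standard Gaussian $g_j$ and a planted cavity system, all independent. The full law has relative density $\exp(a\sigma_0h-a^2v/2)$, where $v=N^{-1}\sum_{j\ne0}m_j^2\to1$. Equivalently, $g_j=W_j+a\sigma_0m_j\sigma_j/\sqrt N$. Thus $z=h-a\sigma_0$ is asymptotically a standard Gaussian independent of $\sigma_0$, and $\langle\mathrm{sech}^2H_0\rangle\to c$. With eq. (11), this proves eq. (5).

For a lower bound on $\|\sigma_0\|_s^2$, let $x$ be the transform $\Phi_N(s)$ of the cavity system, and put

$$f_j=s\int_0^\infty e^{-st}P_t\sigma_j\,dt,\qquad X=N^{-1/2}\sum_jg_jm_jf_j.$$

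Self-averaging gives $N^{-1}\sum_jm_j^2\sigma_jf_j=x+o(1)$ in mean square. Averaging over the $W_j$, we obtain

$$\langle\sigma_0X\rangle=ax+o(1),\qquad\langle X^2\rangle=N^{-1}\sum_jm_j^2\langle f_j^2\rangle+a^2x^2+o(1).$$

In $\mathcal E(X)$, the field of spin $0$ changes $\mathrm{sech}^2H_i$ by a factor at most $e^{2|\delta_i|}$. Since $\partial_iX$ is Gaussian in $W$, this costs only a factor $1+o(1)$. What remains is $N^{-1}\sum_jm_j^2\mathcal E_{\rm cav}(f_j)$ plus

$$a^2\sum_ir_i\Big\langle\mathrm{sech}^2H_i\,\Big(N^{-1}\sum_jm_j^2\sigma_j\,\partial_if_j\Big)^2\Big\rangle.$$

With $P_t\sigma_j$ in place of $f_j$, this last term tends to zero by eq. (13). It is also bounded uniformly in $t$, because $\mathcal E_{\rm cav}(P_t\sigma_j)\le r_{\max}$. It therefore vanishes by Jensen's inequality and dominated convergence.

Since $\langle f_j^2\rangle+\mathcal E_{\rm cav}(f_j)/s=\langle\sigma_jf_j\rangle$, we have $\langle X^2\rangle+\mathcal E(X)/s\le x+a^2x^2+o(1)$. Optimizing eq. (10) over linear combinations of $\sigma_0$ and $X$ gives

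$$\|\sigma_0\|_s^2\ge\ell\Big(a^2x+\frac{s}{cr}\Big)-o(1),\qquad\ell(\xi)=\frac{\xi}{1+\xi}. \tag{14}$$

For equal rates and moments, equality here would be the linear Mori–Zwanzig closure discussed in ref. [10].

The upper bound requires the dynamics of $z$ when $\sigma_0$ is held fixed. Replace the flip rates of the other spins by $w_je^{-\sigma_0\sigma_j\delta_j}$. These satisfy detailed balance for the full Gibbs law and differ from the true rates by factors at most $e^{3|\delta_j|}$. Since $\max_j|\delta_j|\to0$ in probability, eq. (10) shows that $\|\sigma_0\|_s^2$ changes by $o(1)$.

With $\sigma_0$ fixed, the stationary law of a path on $[0,t]$ has density $\mathcal D$ relative to the reference law with cavity dynamics, where

$$\begin{aligned}\ln\mathcal D&=\frac{a\sigma_0}{2}[h(0)+h(t)]-\frac{a^2v}{2}-\sum_j\int_0^tw_j\big(e^{-\sigma_0\sigma_j\delta_j}-1\big)dt'\\&=\sigma_0\sum_j\delta_j\eta_j-\frac{a^2}{2N}\sum_jm_j^2\Big(1+\int_0^tw_j\,dt'\Big)+o(1)\end{aligned} \tag{15}$$

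in probability, and

$$\eta_j=\tfrac12[\sigma_j(0)+\sigma_j(t)]+\int_0^tw_j\sigma_j\,dt'.$$

As a function of $t$, $\eta_j$ is a martingale that starts at $\sigma_j(0)$ and jumps by $\pm1$ when spin $j$ flips. Both $\eta_j^2-1-\int_0^t w_j\,dt'$ and $\eta_j\sigma_j(0)-1$ are therefore centred martingales, bounded at fixed $t$. They are orthogonal for different $j$, because two spins never flip together, so their weighted site averages vanish.

We may thus replace the bracket in the last line of eq. (15) by $\eta_j^2$. The resulting density $\mathcal D'$ simply shifts each $g_j$ by $a\sigma_0m_j\eta_j/\sqrt N$, leaving the cavity path law unchanged. It is bounded in mean square, $\mathcal D-\mathcal D'\to0$ in probability, and both densities have mean one. The two laws consequently merge in total variation.

Under $\mathcal D'$, given the path and $\sigma_0$, the pair $h(0),h(t)$ is Gaussian with variances $v$ and correlation coefficient $R(t)$. The mean of $h(0)$ is $a\sigma_0N^{-1}\sum_jm_j^2\eta_j\sigma_j(0)=a\sigma_0+o(1)$. The same holds for $h(t)$, since $\eta_j$ is invariant under time reversal. Hence $z(0),z(t)$ is asymptotically a standard Gaussian pair whose correlation is the cavity $\varphi_N(t)$. This is the reaction-field statement of ref. [10] for a spin that does not flip.

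Let $\Phi_n^+(s)$ be the supremum over admissible sequences of $\limsup_N s\int_0^\infty e^{-st}\varphi_N^n\,dt$. Write $\Phi^+=\Phi_1^+$, and let $\Phi^-$ be the corresponding infimum of lower limits. For any continuous $p$ of polynomial growth, set

$$u=p(h)(\sigma_0-\tanh ah).$$

Then $\langle uF\rangle=\langle p(h)\,\mathrm{sech}^2(ah)\,\partial_0F\rangle$, so the term $j=0$ of $\mathcal E$ controls $u$ in eq. (10) at a cost $s\langle u^2\rangle/r$. The remainder $\sigma_0-u$ is controlled by the dynamics with $\sigma_0$ fixed. Mehler's formula for a Gaussian pair gives

$$\|\sigma_0\|_s^2\le\frac sr\langle u^2\rangle+\sum_{n\ge0}\big\langle(\sigma_0-u)_n^2\big\rangle\,\Phi_n^++o(1). \tag{16}$$

The subscript $n$ selects the Hermite component of degree $n$ in $z$, at fixed $\sigma_0$. The brackets on the right now refer to the limiting law of $(\sigma_0,z)$. Polynomial growth is allowed because $z$ has uniformly bounded moments.

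Two choices of $p$ are needed. For the first, note that both $\sigma_0-az$ and $u$ are orthogonal to $1$, $h$ and $h^2$, while

$$\langle u\sigma_0h^n\rangle=\langle p(h)\,\mathrm{sech}^2(ah)\,h^n\rangle.$$

The Gram matrix of $1,h,h^2$ with weight $\mathrm{sech}^2ah$ is positive definite, uniformly over the compact range of $a$. There is therefore a quadratic $p$, with bounded coefficients, for which $\chi=\sigma_0-az-u$ is also orthogonal to $\sigma_0$, $\sigma_0h$ and $\sigma_0h^2$. This $\chi$ contains only Hermite components of degree at least three.

Use $\lambda u$ in eq. (16). Since $\sigma_0-\lambda u=(1-\lambda)\sigma_0+\lambda az+\lambda\chi$, the bound is $(1-\lambda)^2+\lambda^2(a^2\Phi^++C\Phi_3^++Cs/r)$, which we minimize over $\lambda$. Here and below, $C$ depends only on the untruncated law of $(m,r)$.

The second choice is the constant $p=(1-\alpha)/c$, where $\alpha=s/(s+cr)$. Then $(\sigma_0-u)_0=\alpha\sigma_0$, and the bound is $s(1-\alpha)^2/(cr)+\alpha^2+C\Phi^+=\alpha+C\Phi^+$. Together,

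$$\|\sigma_0\|_s^2\le\min\Big\{\ell\big(a^2\Phi^++C\Phi_3^++Cs/r\big),\ \alpha+C\Phi^+\Big\}+o(1). \tag{17}$$

We now average eqs. (14) and (17) over sites with weight $m^2$. The errors are uniform over sites with $r$ above any fixed threshold, since every sequence of cavity systems is admissible. The other sites form a fraction that vanishes with the threshold. Define $B=\overline{m^2\alpha}$ and

$$D(x)=x-\overline{m^2\ell(a^2x)}=\epsilon x+x^2\,\overline{m^2a^4/(1+a^2x)}.$$

The function $D$ is increasing, and $D(x)\ge x^2/C$ on $[0,1]$ for all $T\ge T_g$. Equation (3) gives $B=(\tau s)^y[1+o(1)]$ as $s\to0$, uniformly in $T$ and $r_{\max}$. It also shows that the clusters with $r\le\rho\le1$ have weight at most $C\rho^y$, while the rest contribute at most $C\rho^{y-1}$ to $\overline{m^2/r}$.

We use the second bound of eq. (17) for $r\le bs$ and the first for $r>bs$, where $1\le b\le1/s$. Since $\ell(\xi')/(1+\xi)^2\le\ell(\xi+\xi')-\ell(\xi)\le\xi'$, we obtain

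$$\frac{B}{(1+C\Phi^-)^2}\le D(\Phi^-)\le D(\Phi^+)\le B+C(bs)^y\Phi^++Cb^{y-1}s^y+C\Phi_3^+. \tag{18}$$

It remains to show that $\Phi_3^+$ is negligible, and for this a plateau in $\varphi$ must first be excluded. Let a star denote the further supremum of $\Phi^+$ or $\Phi_n^+$ over $T\ge T_g$ and $r_{\max}$, and put $f=\lim_{s\to0}\Phi^*(s)$. Monotonicity gives

$$\varphi_N(t)\le\Phi_N(s)/(1-e^{-st}), \tag{19}$$

so $\limsup_{s\to0}\Phi_n^*\le f^n$.

Suppose that $f>0$. Split $z$ into independent centred Gaussians $z_1$ and $z_2$, of variances $f$ and $1-f$, and let $\Pi$ be the conditional expectation given $(\sigma_0,z_1)$. As $s\to0$, the right side of eq. (16) is asymptotically at most $\langle(\sigma_0-\Pi u)^2\rangle$. The infimum of this over $p$ is the squared norm of the projection of $\sigma_0$ onto the functions $F(\sigma_0,z_1)$ orthogonal to every $u$.

Write such a function as $F_{\sigma_0}(h_1)$, with $h_1=z_1+af\sigma_0$. Given $h$, the variable $h_1$ is Gaussian with mean $fh$ and variance $f(1-f)$, whatever the value of $\sigma_0$. Orthogonality to every $u$ thus says that a Gaussian smoothing of $F_+-F_-$ vanishes, which forces $F_+=F_-$. The conditional mean of $\sigma_0$ given $h_1$ is $\tanh ah_1$. For $a>0$ the infimum is therefore at most

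$$\langle\tanh^2ah_1\rangle<\langle ah_1\tanh ah_1\rangle=\langle ah_1\sigma_0\rangle=a^2f.$$

By compactness, finitely many choices of $p$ attain the bound $\langle\tanh^2ah_1\rangle$ within any prescribed error for all $a$. Averaging over sites, and using $\overline{m^2a^2}\le1$, gives

$$f\le\max_{0\le\theta\le1/T_g}\overline{m^2\langle\tanh^2ah_1\rangle}<f.$$

This contradiction shows that $f=0$.

Given $\gamma>0$, we can now choose $t_0$ so that $\Phi^*(1/t)\le\gamma$ for $t\ge t_0$. For $d>0$, the quantity $\Omega=\sup_{s>0}\Phi^*(s)^2/(s^y+d)$ is finite. Equation (19) gives $\varphi_N(t)\le2\Phi_N(1/t)$, and hence

$$\Phi_3^*(s)\le st_0+8\gamma\,\Omega\,[\Gamma(1-y)s^y+d]. \tag{20}$$

Equation (18) with $b=1$ gives $(\Phi^*)^2\le C(s^y+\Phi_3^*)$ for $s\le1$, and $\Phi^*\le1$ always. Thus $\Omega\le C(1+t_0)+C\gamma\Omega$. Fixing one small $\gamma$ bounds $\Omega$ independently of $d$, so $\Phi^*\le Cs^{y/2}$. Returning to eq. (20), with $d\to0$ and $\gamma$ arbitrary, shows that $\Phi_3^*=o(s^y)$.

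Letting $s\to0$ and then $b\to\infty$ in eq. (18), we find that both $D(\Phi^-)$ and $D(\Phi^+)$ equal $(\tau s)^y[1+o(1)]$. Finally, $\Phi^-\le\Phi\le\Phi^+$ and $D(x)=(\epsilon x+\kappa x^2)[1+O(x)]$. All these estimates are uniform in $T$ and $r_{\max}$, so they survive removal of the cutoff. This completes the proof of eq. (4).

Physically, the clusters that have not yet relaxed pin the others. One half of this picture can be proved for any Ising system, in any dimension. Take equal moments, and independent, identically and continuously distributed rates that are independent of the couplings. Let $S$ be the set of spins whose rates lie in the lowest fraction $p$ of the distribution. Let $F_S$ be the conditional mean of $\sigma_0$ given those spins, and put $Q(p)=\langle F_S^2\rangle$, averaged also over the rates. This is a static, increasing function of $p$.

For $p\le p_s\equiv\mathrm{Prob}(r\le s)$, the rate-averaged form satisfies

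$$\mathcal E(F_S)/s\le\Big\langle\sum_{j\in S}(F_S-F_{S\setminus j})^2\Big\rangle=pQ'(p),$$

by orthogonality of conditional expectations and Russo's formula [17]. Equation (10) then gives $\Phi\ge Q^2/(Q+pQ')$. By the mean value theorem, some $p\in(p_s/2,p_s)$ has $pQ'(p)\le2Q(p_s)$. Hence, for every system size,

$$\Phi(s)\ge\frac{Q(p_s/2)^2}{3\,Q(p_s)}. \tag{21}$$

Suppose that $Q(p)\asymp p^{1/\delta}$ at $T_g$ in the thermodynamic limit, and that $p_s\asymp s^y$. The exponent of a power-law tail then cannot exceed $y/\delta$. Equation (11) preserves $\beta$ whenever $\langle\mathrm{sech}^2H_0\rangle$ stays positive, so $k\ge\delta k_0$. Equation (7) corresponds to equality with the mean-field value $\delta=2$.

These results give the parameter $q$ a microscopic meaning within ordinary Boltzmann–Gibbs statistics. In the present model $5/3$ is not a moment threshold. It is the image of $3/2$ under the doubling of $k$ at the transition, and other bare spectra give other values. The Weron function has the correct limiting exponents, but just above $T_g$ the true long-time shape is eq. (8), which passes through two different power laws.

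Equations (4)–(9) concern Ising moments with infinite-range interactions at $T\ge T_g$, and are not a proof for the three-dimensional Heisenberg alloys themselves. The bare spectrum is an input, and with temperature-independent rates the model does not reproduce the observed drift of $q$ towards unity at high temperatures. It does make two predictions that do not depend on $k_0$ and could be tested by spin echo measurements over a wide dynamic range. The tail exponent just above $T_g$ should cross over to twice its value at $T_g$, and the long-time spectra should collapse onto eq. (8).

---

[1] J. C. Phillips, Rep. Prog. Phys. **59**, 1133 (1996).

[2] A. T. Ogielski, Phys. Rev. B **32**, 7384 (1985).

[3] C. Pappas, F. Mezei, G. Ehlers, P. Manuel, and I. A. Campbell, Phys. Rev. B **68**, 054431 (2003).

[4] R. G. Palmer, D. L. Stein, E. Abrahams, and P. W. Anderson, Phys. Rev. Lett. **53**, 958 (1984).

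[5] K. Weron, J. Phys.: Condens. Matter **3**, 9151 (1991).

[6] F. Brouers and O. Sotolongo-Costa, Europhys. Lett. **62**, 808 (2003).

[7] R. M. Pickup, R. Cywinski, C. Pappas, B. Farago, and P. Fouquet, *Generalized Spin Glass Relaxation*, arXiv:0902.4183 (2009).

[8] S. Kirkpatrick and D. Sherrington, Phys. Rev. B **17**, 4384 (1978).

[9] H. Sompolinsky and A. Zippelius, Phys. Rev. B **25**, 6860 (1982).

[10] G. Szamel, arXiv:2611.04078 (2026).

[11] A. M. Sengupta and A. Georges, Phys. Rev. B **52**, 10295 (1995).

[12] OpenAI, *A spectral gap throughout the high-temperature Sherrington–Kirkpatrick phase* and *Functional universality of critical SK autocorrelations*, preprints, github.com/openai/math (2026).

[13] N. H. Bingham, C. M. Goldie, and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987), Sec. 1.7.

[14] D. Achlioptas and A. Coja-Oghlan, in *Proceedings of the 49th IEEE Symposium on Foundations of Computer Science* (2008), p. 793.

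[15] D. Bakry and M. Émery, in *Séminaire de Probabilités XIX* (Springer, 1985), p. 177.

[16] M. Aizenman, J. L. Lebowitz, and D. Ruelle, Commun. Math. Phys. **112**, 3 (1987); M. Talagrand, *Mean Field Models for Spin Glasses* (Springer, 2011).

[17] L. Russo, Z. Wahrscheinlichkeitstheorie verw. Gebiete **56**, 229 (1981).
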